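\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Dev}{\operatorname{Dev}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Rat}{\operatorname{Rat}}

\begin{document}

\title{Branched Projective Structures,\\ Riccati Foliations and the Topology of Holonomy Fibers}
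\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The branched projective structures on a closed surface of genus $g\geq2$ with $k$ branch points and a given non-elementary holonomy $\rho$ form a manifold $\M_{k,\rho}$. Calsamiglia, Deroin and Francaviglia asked for its components and its higher homotopy groups, and whether it is aspherical when $\rho$ is quasi-Fuchsian. We prove that, for every $\rho$, it is connected as soon as $k\geq3g-2$, and that in degrees $j\leq k/2-4g$ it has the homotopy groups of a space of continuous equivariant maps to the sphere. For quasi-Fuchsian $\rho$, it is not aspherical for any even $k\geq4$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$. A branched projective structure on $S$ is an atlas whose charts are orientation preserving finite branched covers of open subsets of $\PP^1$, and whose transition maps are M\"obius transformations. A chart extends to a developing map $\tilde S\to\PP^1$, which is equivariant under a holonomy representation
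\[\rho:\pi_1(S)\longrightarrow\operatorname{PGL}(2,\C).\]

By a theorem of Hejhal, an unbranched structure cannot be deformed without changing its holonomy. A branched one can, because its branch points may be moved. Fix a non-elementary representation $\rho$, and let $\M_{k,\rho}$ be the set of marked structures with holonomy $\rho$ and $k$ branch points, counted with multiplicity. Calsamiglia, Deroin and Francaviglia showed that moving branch points makes it a complex manifold of dimension $k$ \cite[Appendix]{CDF}. By the theorem of Gallo, Kapovich and Marden \cite{GKM} and the bubbling surgery, it is non-empty exactly when $k$ is \emph{admissible}: even if $\rho$ lifts to $\operatorname{SL}(2,\C)$, and odd otherwise. The following problems are posed in \cite[Sec.~1.1]{CDF}.
\begin{enumerate}
\item \emph{What are the connected components of $\M_{k,\rho}$?}
\item \emph{What are its higher homology and homotopy groups when $\rho$ is quasi-Fuchsian? Is it then a $K(\pi,1)$?}
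\end{enumerate}

On the first problem, the main theorem of \cite{CDF} says that $\M_{k,\rho}$ is connected if $\rho$ is quasi-Fuchsian and $k>0$; see also Ruffoni \cite{Ru} for $k=2$. The proof uses the decomposition of $S$ into hyperbolic pieces. For purely loxodromic $\rho$, a theorem of Baba \cite{Ba} implies that the bubblings of unbranched structures all lie in one component, but it does not exclude other components. These do occur for some $\rho$: the holonomy of a branched hyperbolic metric with $k=2$ is an example \cite[Sec.~1]{CDF}.

On the second problem, it is observed in \cite{CDF} that $\pi_2(\M_{2g-2,\rho})\neq0$ if $\rho$ is the monodromy of a holomorphic connection on a trivial bundle. Lin and Markovi\'c \cite{LM} recently proved that every discrete faithful representation into $\operatorname{SL}(2,\C)$ is such a monodromy. This shows non-asphericity for the single value $k=2g-2$. We know of no computation of the fundamental group or of a higher homotopy group of $\M_{k,\rho}$ with $k>0$.

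\paragraph{Sections of a flat bundle.} A developing map is a section of the flat $\PP^1$-bundle $P\to S$ defined by $\rho$, with self-intersection number
\[\delta=k+2-2g.\]
Let $\Sec_\delta$ be the space of all \emph{continuous} sections of $P$ with this self-intersection number. Forgetting everything about a structure except its section gives a map
\[\Dev:\M_{k,\rho}\longrightarrow\Sec_\delta,\]
well defined up to homotopy. We call a map \emph{$n$-connected} if it is bijective on $\pi_j$ for $j<n$ and surjective on $\pi_n$. Our main result is the following.

\paragraph{Theorem \ref{thm:main}.} \emph{Let $\rho$ be non-elementary and let $k\geq8g-1$ be admissible. Then $\Dev$ is $(\lceil k/2\rceil-4g+1)$-connected.}\\

In this range the homology and homotopy groups of $\M_{k,\rho}$ therefore do not depend on $\rho$, and they can be computed (Corollary \ref{cor:groups}). For $k\geq8g+1$, the fundamental group is an extension of $\Z^{2g}$ by $\Z/\delta$. If $\rho$ lifts to $\operatorname{SL}(2,\C)$, for instance if it is quasi-Fuchsian, then
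\[\pi_j(\M_{k,\rho})\simeq\pi_j(S^3)\oplus\pi_{j+1}(S^3)^{2g}\oplus\pi_{j+2}(S^3)\qquad(j\geq2,\ k\geq8g+2j).\]
Connectedness and the failure of asphericity begin well before this range.

\paragraph{Theorem \ref{thm:connected}.} \emph{Let $\rho$ be non-elementary and let $k\geq3g-2$ be admissible. Then $\M_{k,\rho}$ is connected.}

\paragraph{Theorem \ref{thm:sphere}.} \emph{Let $\rho$ be non-elementary and liftable, and let $k\geq4$ be even. Then some component of $\M_{k,\rho}$ has non-trivial $\pi_2$. In particular, if $\rho$ is quasi-Fuchsian, then $\M_{k,\rho}$ is not a $K(\pi,1)$.}

\paragraph{Ingredients of the proof.} We take our viewpoint from S\'erandour's proof of Hejhal's theorem for meromorphic structures \cite{Se}, which builds on Loray and Mar\'in \cite{LoM} and on ideas of Ehresmann and Thurston. There, a structure is a section of a Riccati foliation. The foliations with a given monodromy form an isomonodromic family which is smoothly a product, and the locus of those carrying a suitable section is transverse to this family. In \cite{Se} the section is rigid, and the conclusion is local injectivity.

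Here the sections move. The product structure defines $\Dev$. Transversality shows that $\M_{k,\rho}$ is the complement of a set of real codimension two in a \emph{smooth} manifold which is proper over Teichm\"uller space. Transversality results of a similar kind are due to Heu \cite{He}, and degenerations of branched structures with fixed monodromy are also studied in \cite{DFT}. Connectedness then follows from the theorem of Fulton and Lazarsfeld \cite{FL}.

The model for Theorem \ref{thm:main} is Segal's comparison of holomorphic and continuous maps from a curve to $\PP^1$ \cite{Seg}. In positive genus, Segal's theorem is a statement in homology, and so is Aumonier's generalization to sections of vector bundles \cite{Au}. We need a statement in homotopy, for which we know no reference, and we prove it in Theorem \ref{thm:fiber}. Homology with constant coefficients is handled by the method of Vassiliev \cite{Va}, as adapted by Mostovoy \cite{Mo} and Aumonier. The additional step is a vanishing theorem for twisted coefficients, which we reduce to hyperplane arrangements.

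\paragraph{What remains open.} We do not determine the components for $k<3g-2$, nor the homotopy groups outside the range above. For the $K(\pi,1)$ question, the case $k=g=2$ follows from \cite{LM} as explained above. The only case left undecided is $k=2$, $g\geq3$.

\paragraph{Structure of the paper.} Section \ref{sec:bps} describes structures as sections and studies the space $\Sec_\delta$. Section \ref{sec:family} constructs the smooth family of sections and proves connectedness. Section \ref{sec:fiber} treats a fixed vector bundle on a fixed curve. Section \ref{sec:main} contains the proofs of the other two theorems.

\section{Branched projective structures}\label{sec:bps}

We first recall the dictionary between branched structures and sections of a Riccati foliation, and derive from it a bound on the instability of the underlying bundles. We then collect classical facts on spaces of continuous sections. Throughout, $\rho$ is non-elementary. In particular it fixes no point of $\PP^1$ and has trivial centralizer.

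\subsection{Riccati foliations and their sections}

Let $P=(\tilde S\times\PP^1)/\pi_1(S)$, with its horizontal foliation $\mathcal F$. Sections of $P$ are the same as $\rho$-equivariant maps $\tilde S\to\PP^1$. For every integer $\delta$ with the parity of the admissible $k$, there is a smooth complex rank $2$ bundle $W$ of degree $\delta$ with $\PP(W)=P$. The section defined by a line subbundle $A\subset W$ has self-intersection number $\deg(W/A)-\deg A$.

Let $\T$ be the Teichm\"uller space of $S$. By Earle and Eells \cite{EE}, the complex structures on $S$ form a principal bundle over $\T$, and both $\T$ and the structure group $\operatorname{Diff}_0(S)$ are contractible. We fix a smooth section $(J_t)_{t\in\T}$ and put $X_t=(S,J_t)$. Over $X_t$, the bundle $P$ becomes a holomorphic bundle $P_t$ and $\mathcal F$ becomes a Riccati foliation. The family $(P_t,\mathcal F)$ is the isomonodromic deformation with monodromy $\rho$, written as a smooth product.

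A holomorphic section $\sigma$ of $P_t$ is never a leaf, since $\rho$ has no fixed point. It is therefore the developing map of a branched projective structure. Its differential is a non-zero map from $TX_t$ to the normal bundle of $\sigma$, which vanishes on the branching divisor. If this divisor has degree $k$, we get
\begin{equation}\label{eq:self}
\sigma\cdot\sigma=k+2-2g\geq2-2g.
\end{equation}
Conversely, a structure with holonomy $\rho$ has a unique $\rho$-equivariant developing map. So, with $\delta=k+2-2g$, we have an identification of sets
\[\M_{k,\rho}=\{(t,\sigma):\ t\in\T,\ \sigma\text{ a holomorphic section of }P_t,\ \sigma\cdot\sigma=\delta\}.\]
We define $\Dev(t,\sigma)=\sigma$.

\begin{lem}\label{lem:degree}
Every holomorphic bundle $W$ of degree $\delta=k+2-2g$ on $X_t$ with $\PP(W)=P_t$ is an extension of two line bundles of degree at least $k/2-2g+2$.
\end{lem}

\begin{proof}
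Let $A$ be a line subbundle of maximal degree $a$, and let $b=\delta-a$. We have $b-a\geq2-2g$ by \eqref{eq:self}, and $b-a\leq g$ by Nagata's theorem \cite{Na}. Since $g\leq2g-2$, both $a$ and $b$ are at least $\delta/2-(g-1)$.
\end{proof}

\subsection{The space of continuous sections}

Let $W$ be a smooth complex rank $2$ bundle of degree $\delta$ on $S$, and let $\Gamma(W)$ be the space of its continuous nowhere vanishing sections. A loop in $\Gamma(W)$ extends to a section of $W$ over the product of $S$ with a disc. Counting the zeros of the extension with signs defines a homomorphism $\nu:\pi_1(\Gamma(W))\to\Z$. We denote by $S^\circ$ the complement of an open disc in $S$.

\begin{lem}\label{lem:gamma}
\begin{itemize}
\item[(i)] The space $\Gamma(W)$ is connected, its homotopy groups are finitely generated, and $\nu$ is an isomorphism.
\item[(ii)] There is a circle action on $\Gamma(W)$ whose orbits generate $\pi_1$. The orbits of scalar multiplication by the circle have $\nu=\delta$.
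\item[(iii)] If $\delta$ is even, then for $j\geq1$
\[\pi_j(\Gamma(W))\simeq\pi_j(S^3)\oplus\pi_{j+1}(S^3)^{2g}\oplus\pi_{j+2}(S^3),\]
and the restriction $\pi_j(\Gamma(W))\to\pi_j(\Gamma(W_{|S^\circ}))$ is surjective.
\end{itemize}
\end{lem}

\begin{proof}
Up to homotopy, restriction to $S^\circ$ is a fibration with fiber $\Omega^2S^3$ over the simply connected space $S^3\times(\Omega S^3)^{2g}$. Hence $\Gamma(W)$ is connected, its homotopy groups are finitely generated, and $\pi_1$ is cyclic.

Choose a smooth splitting $W=A\oplus B$ with $\deg B=1$, and let the circle act on $A$ alone. The orbit of $(\alpha,\beta)$ has the extension $(w\alpha,\beta)$, $|w|\leq1$, which vanishes where $w=0$ and $\beta=0$. So this orbit has $\nu=\deg B=1$. In the same way, the action on $B$ gives $\nu=\deg A$. This proves (i) and (ii).

If $\delta$ is even, the real bundle underlying $W$ is trivial, so $\Gamma(W)\simeq\Map(S,S^3)$. The $2$-cell of $S$ is attached by a product of commutators, which becomes null-homotopic after one suspension. Both claims in (iii) follow.
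\end{proof}

Suppose that $\PP(W)=P$. The sections of $P$ with self-intersection number $\delta$ correspond to the line subbundles of $W$ of degree $0$, that is, to the trivial ones. We thus have a principal bundle
\begin{equation}\label{eq:principal}
\G\longrightarrow\Gamma(W)\longrightarrow\Sec_\delta,\qquad\G=C^0(S,\C^*)\simeq S^1\times\Z^{2g}.
\end{equation}

\section{A smooth family of sections}\label{sec:family}

In this section we enlarge $\M_{k,\rho}$ by allowing sections of vector bundles to vanish. The resulting space is proper over $\T$. Its fibers may be singular, but its total space is smooth, because the isomonodromic directions remove all obstructions.

\subsection{Construction of the family}

Fix an admissible $k$ and a smooth bundle $W$ of degree $\delta=k+2-2g$ with $\PP(W)=P$. Choose a connection $\nabla$ on $W$ inducing $\mathcal F$, and a space $\hh$ of closed imaginary $1$-forms that maps isomorphically onto $H^1(S,i\R)$. For $(t,a)\in\T\times\hh$, let $\bar\partial_{t,a}$ be the $(0,1)$-part of $\nabla+a$ on $X_t$. It defines a holomorphic bundle $W_{t,a}$ with $\PP(W_{t,a})=P_t$. Put
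\[\hat Q=\{(t,a,s):\ s\not\equiv0,\ \bar\partial_{t,a}s=0\},\qquad\hat M=\{(t,a,s)\in\hat Q:\ s\text{ vanishes nowhere}\}.\]
The group
\[\G_0=\{u\in C^\infty(S,\C^*):\ u^{-1}du\in\hh\}\]
is an extension of the lattice $H^1(S,2\pi i\Z)\subset\hh$ by $\C^*$, and its inclusion in $\G$ is a homotopy equivalence. It acts freely and properly on $\hat Q$ by $u\cdot(t,a,s)=(t,a-u^{-1}du,us)$. We set $Q=\hat Q/\G_0$ and $M=\hat M/\G_0$.

The map $a\mapsto a^{0,1}$ identifies $\hh/H^1(S,2\pi i\Z)$ with $\Pic^0(X_t)$. Hence the fiber of $Q$ over $t$ is
\begin{equation}\label{eq:fiber}
Q_t=\{(L,[s]):\ L\in\Pic^0(X_t),\ [s]\in\PP H^0(X_t,W_{t,0}\otimes L)\}.
\end{equation}
The points of $Q_t\cap M$ are the holomorphic line subbundles of degree $0$ of $W_{t,0}$. This gives a bijection $M\to\M_{k,\rho}$. By elliptic estimates, solutions $s$ of norm one form a compact set when $(t,a)$ ranges over a compact set. So $Q\to\T$ is proper.

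\subsection{Transversality}

\begin{prop}\label{prop:smooth}
The space $Q$ is a smooth manifold of real dimension $2k$. The closed subset $Q\smallsetminus M$ is the image of a manifold of real dimension $2k-2$ under a smooth map.
\end{prop}

\begin{proof}
We regard $\bar\partial_{t,a}$ as an operator from the Sobolev space $L^p_1$ to $L^p$, with $p>2$. At a point $(t,a,s)\in\hat Q$, the linearization of the equation $\bar\partial_{t,a}s=0$ is
\[D(\dot t,\dot a,\dot s)=\bar\partial_{t,a}\dot s+\dot a^{0,1}s+\mu\cdot(\nabla+a)^{1,0}s.\]
Here $\mu$ is a Beltrami differential depending linearly on $\dot t$, and its class ranges over all of $H^1(X_t,TX_t)$. We claim that $D$ is onto. We also claim that, if $s(x)=0$, it remains onto when we impose $\dot s(x)=0$. We prove both claims together.

The image is closed and of finite codimension. Let $\phi$ be a section of $K\otimes W^*$ of class $L^{p'}$ that annihilates it, where $K$ is the canonical bundle and $p'$ is the conjugate exponent. Testing against $\dot s$ shows that $\phi$ is holomorphic, except for at most a simple pole at $x$ in the second case. In both cases $\phi(s)$ is a holomorphic $1$-form. Testing against $\dot a$ and using Serre duality gives $\phi(s)=0$.

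Locally, $W_{t,a}$ has a holomorphic frame in which $\nabla+a=d+\omega\operatorname{Id}$, with $\omega$ a scalar form. Since $\phi(s)=0$, in such a frame
\[q:=\phi\big((\nabla+a)^{1,0}s\big)=\phi(\partial s).\]
So $q$ is a quadratic differential, holomorphic away from $x$. Near $x$, write $s=z^ms_0$ with $m\geq1$. Then $\phi(s_0)=0$, and $q=z^m\phi(\partial s_0)$ is holomorphic at $x$ too. Testing against $\dot t$ and using Serre duality again gives $q=0$.

Thus $\phi$ annihilates both $s$ and $\partial s$. These are independent at a general point, because the section of $P_t$ defined by $s$ is not a leaf. Hence $\phi=0$, and the claims hold.

By the implicit function theorem and Riemann--Roch, $\hat Q$ is a manifold of real dimension
\[(6g-6)+2g+2(\delta+2-2g)=2k+2.\]
So $Q$ has dimension $2k$. By the second claim, the evaluation map $\hat Q\times S\to W$ is transverse to the zero section. The quotient by $\G_0$ of its zero set is a manifold of dimension $2k+2-4$, whose image in $Q$ is $Q\smallsetminus M$. This image is closed because $S$ is compact.
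\end{proof}

We now compare $M$ with the manifold of \cite{CDF}. In the latter, a basis of neighborhoods of a structure is obtained as follows. Choose disjoint small discs around the branch points, which the charts map onto round discs as branched covers. Replace each of them by another branched cover of the same round disc, of the same degree, with critical values close to the original one.

\begin{prop}\label{prop:homeo}
The bijection $M\to\M_{k,\rho}$ is a homeomorphism. In particular, $\Dev$ is continuous.
\end{prop}

\begin{proof}
We use the argument of Ehresmann and Thurston, as in \cite{Se}. The developing maps of nearby points of $M$ are $C^\infty$-close. Let $f_0$ be one of them, let $D_i$ be discs as above, and let $f$ be close to $f_0$.

Outside smaller discs around the branch points, the section $f_0$ is transverse to $\mathcal F$. Sliding along the leaves, we find there an equivariant embedding $\psi$, close to the inclusion, with $f\circ\psi=f_0$. It is an isomorphism of projective structures. By the argument principle, $f$ maps the disc bounded by $\psi(\partial D_i)$ onto $f_0(D_i)$ as a branched cover of the same degree as $f_0$. Its critical values are close to that of $f_0$. So the structure defined by $f$ lies in a basic neighborhood of the one defined by $f_0$.

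The bijection is therefore continuous. Both spaces are manifolds of real dimension $2k$, and invariance of domain concludes the proof.
\end{proof}

\subsection{Connectedness}

We use the following theorem of Fulton and Lazarsfeld \cite{FL}. Let $u:F\to G$ be a map of vector bundles of ranks $e$ and $f$ on an irreducible projective variety $Y$, with $F^*\otimes G$ ample. For $r<\min(e,f)$, the locus where $u$ has rank at most $r$ is non-empty and connected if $\dim Y>(e-r)(f-r)$. Its application to twisted Brill--Noether loci, which we recall in the next proof, goes back to Ghione \cite{Gh}.

\begin{thm}\label{thm:connected}
Let $\rho$ be non-elementary and let $k\geq3g-2$ be admissible. Then $\M_{k,\rho}$ is connected.
\end{thm}

\begin{proof}
Fix $t$ and put $E=W_{t,0}$ and $\chi=\delta+2-2g$. The hypothesis says that $\chi\geq2-g$. We first show that
\[Z=\{L\in\Pic^0(X_t):\ H^0(E\otimes L)\neq0\}\]
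is non-empty and connected. If $\chi\geq1$, then $Z=\Pic^0(X_t)$, so assume that $\chi\leq0$.

Take a reduced divisor $D$ of large degree, and a Poincar\'e bundle normalized at a point of $X_t$. The restriction maps
\[H^0(E(D)\otimes L)\longrightarrow(E(D)\otimes L)_{|D}\]
form a map $u:F\to G$ of bundles on $\Pic^0(X_t)$, with $e-f=\chi$, and $Z$ is the locus where $u$ has rank at most $e-1$. The bundle $G$ is a sum of numerically trivial line bundles. Since $E$ is an extension of line bundles, $F$ is an extension of two Picard bundles, whose duals are ample \cite[Sec.~2]{FL}. So $F^*\otimes G$ is ample. As $g>1-\chi$, the theorem of Fulton and Lazarsfeld applies.

By \eqref{eq:fiber}, the compact space $Q_t$ maps onto $Z$ with projective spaces as fibers, so it is connected. The proper map $Q\to\T$ is thus surjective with connected fibers, and $Q$ is connected. By Proposition \ref{prop:smooth}, a general path in $Q$ between two points of $M$ avoids $Q\smallsetminus M$. Hence $M$ is connected, and we conclude by Proposition \ref{prop:homeo}.
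\end{proof}

\section{Nowhere vanishing sections of a rank $2$ bundle}\label{sec:fiber}

In this section the curve and the bundle are fixed. We compare holomorphic and continuous nowhere vanishing sections in three steps: the fundamental group, homology with constant coefficients, and homology with twisted coefficients.

\begin{thm}\label{thm:fiber}
Let $X$ be a compact Riemann surface of genus $g$, let $n\geq1$, and let
\[0\longrightarrow A\longrightarrow W\longrightarrow B\longrightarrow0\]
be an extension of holomorphic line bundles, each of degree at least $2g+n+1$. Let $U$ be the space of nowhere vanishing holomorphic sections of $W$. Then the inclusion of $U$ in $\Gamma=\Gamma(W)$ is $n$-connected.
\end{thm}

We put $V=H^0(X,W)$ and $N=n+2\geq3$. If $D$ is an effective divisor of degree at most $N$, then $A(-D)$ and $B(-D)$ have degree at least $2g-1$. Therefore
\begin{equation}\label{eq:interp}
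H^0(A)\to A_{|D}\quad\text{and}\quad V\to W_{|D}\quad\text{are surjective.}
\end{equation}

We will twice use the Zariski--Lefschetz theorem of Hamm and L\^e \cite{HL}. If $Y$ is the complement of an algebraic hypersurface in an affine or projective space, and $\Lambda$ is a general linear subspace of dimension $m$, then $Y\cap\Lambda\to Y$ is $m$-connected.

\subsection{The fundamental group}

The next lemma follows a classical pattern; compare \cite{DL}.

\begin{lem}\label{lem:pi1}
The space $U$ is connected, and $\pi_1(U)\to\pi_1(\Gamma)$ is an isomorphism.
\end{lem}

\begin{proof}
By \eqref{eq:interp}, the pairs $(x,s)$ with $s(x)=0$ form a vector bundle over $X$. Its image $\Sigma=V\smallsetminus U$ is an irreducible hypersurface, so $U$ is connected.

Again by \eqref{eq:interp}, the sections with a multiple zero have codimension at least $4-1=3$, and those with three distinct zeros have codimension at least $6-3=3$. Every other $s\in\Sigma$ has one or two zeros, which are simple. A simple zero $x$ contributes one smooth branch of $\Sigma$, with tangent hyperplane $\{\dot s:\dot s(x)\in\C s'(x)\}$. Two such branches are transverse, by \eqref{eq:interp}. So a general plane in $\PP(V)$ meets $\PP(\Sigma)$ in a nodal curve.

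The complement of a nodal plane curve has abelian fundamental group, by the theorem of Deligne and Fulton \cite{De}. Hence $\pi_1(\PP(U))$ is abelian. It is normally generated by a meridian, so it is cyclic. The group $\pi_1(U)$ is a central extension of it, hence abelian, and so is generated by a meridian as well. A meridian has $\nu=1$, and we conclude by Lemma \ref{lem:gamma}(i).
\end{proof}

\subsection{Homology with constant coefficients}

\begin{lem}\label{lem:constant}
For every field $\kappa$, we have $H_j(\Gamma,U;\kappa)=0$ for $j\leq n$.
\end{lem}

\begin{proof}
Embed $X$ as a real algebraic set in a Euclidean space $\R^m$, in such a way that any $2N$ of its points are affinely independent. This can be arranged by composing any embedding with sufficiently many monomials. The sections in $V$ generate $W$. By the Stone--Weierstrass theorem, their products with real polynomials span a dense subspace of $C^0(X,W)$.

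Write this subspace as the union of real vector spaces $V=V_0\subset V_1\subset\cdots$, each a hyperplane in the next, and put $U_i=V_i\cap\Gamma$. As $\Gamma$ is open in $C^0(X,W)$, simplicial approximation gives $H_*(\Gamma)=\varinjlim H_*(U_i)$. It is thus enough to prove that $H_j(U_{i+1},U_i)=0$ for $j\leq n$.

Let $d=\dim_\R V_{i+1}$. Let $H$ be one of the two closed half-spaces of $V_{i+1}$ bounded by $V_i$, and put $U^+=H\cap\Gamma$ and $\Sigma^+=H\smallsetminus U^+$. The group $H_j(U_{i+1},U_i)$ is the sum of the groups $H_j(U^+,U_i)$ for the two choices of $H$. A closed half-space has no cohomology with compact support. So Lefschetz duality for the manifold $U^+$, with boundary $U_i$, gives
\begin{equation}\label{eq:duality}
H_j(U^+,U_i)\simeq H_c^{d-j}(U^+)\simeq H_c^{d-j-1}(\Sigma^+).
\end{equation}

Consider the closed semi-algebraic set
\[R=\{(s,y)\in H\times\R^m:\ y\text{ lies in the convex hull of at most $N$ zeros of }s\}.\]
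A point $y$ in the image of $R$ lies in the interior of a unique simplex with $p\leq N$ vertices on $X$. The fiber of $R$ over $y$ is the set of $s\in H$ that vanish at these vertices. By \eqref{eq:interp}, this is a closed half-space of dimension $d-4p$. It follows that $H^*_c(R)=0$. It also follows that the part $R^\circ\subset R$ where $p=N$ has dimension at most
\[2N+(N-1)+(d-4N)=d-N-1.\]

The projection $f:R\to\Sigma^+$ is proper. If $s$ has at most $N$ zeros, its fiber is a simplex. Otherwise, its fiber lies in the closure of $R^\circ$, which also has dimension at most $d-N-1$.

By Hardt's triviality theorem \cite[Sec.~9.3]{BCR}, we can stratify $\Sigma^+$ by finitely many open cells $C$, each consisting of sections of only one of these two kinds, such that $f^{-1}(C)\simeq C\times F_C$. The cone of the map $\kappa\to Rf_*\kappa$ has compactly supported cohomology $\tilde H^{l-\dim C}(F_C)$ over $C$ in degree $l$. This group vanishes for cells of the first kind. For cells of the second kind, it vanishes when $l>d-N-1$, since $\dim C+\dim F_C\leq d-N-1$.

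Hence $H^l_c(\Sigma^+)\to H^l_c(R)=0$ is injective for $l\geq d-N+1$. By \eqref{eq:duality}, we get $H_j(U^+,U_i)=0$ for $j\leq N-2=n$.
\end{proof}

\subsection{Homology with twisted coefficients}

For a field $\kappa$ and $\tau\in\kappa^*$, let $\kappa_\tau$ be the rank $1$ local system on $\Gamma$ with monodromy $\gamma\mapsto\tau^{\nu(\gamma)}$.

\begin{lem}\label{lem:twisted}
If $\tau\neq1$, then $H_*(\Gamma;\kappa_\tau)=0$, and $H_j(U;\kappa_\tau)=0$ for $j\leq n$.
\end{lem}

\begin{proof}
The circle action of Lemma \ref{lem:gamma}(ii) lifts to a flow on the universal cover of $\Gamma$, whose time one map generates the deck group. So the deck group acts trivially on the homology of this cover. The first claim follows from the Wang sequence, since $1-\tau$ is invertible.

For the second claim, consider the projection $p:U\to H^0(B)$. The map $V\to H^0(B)$ is surjective, because $H^1(A)=0$. Let $\beta\in H^0(B)$ be a non-zero section with zeros $x_1,\dots,x_r$, and assume that $x_1$ is a simple zero. The lifts $s\in V$ of $\beta$ form an affine space $\Lambda$ directed by $H^0(A)$. Such a lift can only vanish at the points $x_i$, where it takes a value $\ell_i(s)$ in the line $A_{x_i}$. Hence
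\[p^{-1}(\beta)=\Lambda\smallsetminus\bigcup_i\{\ell_i=0\}\]
is the complement of a hyperplane arrangement. By \eqref{eq:interp}, any $n+2$ or fewer of the affine functions $\ell_i$ have independent linear parts. Since $x_1$ is simple, a meridian of $\{\ell_1=0\}$ has $\nu=1$. So $\kappa_\tau$ is non-trivial on $p^{-1}(\beta)$. We claim that
\begin{equation}\label{eq:arr}
H_j(p^{-1}(\beta);\kappa_\tau)=0\qquad\text{for }j\leq n.
\end{equation}

Recall that a non-trivial rank $1$ local system on a torus has no homology. If $r\leq n+2$, then $p^{-1}(\beta)$ is homotopy equivalent to a torus, and \eqref{eq:arr} follows. Otherwise, cut $\Lambda$ by a general affine subspace of dimension $n+1\geq2$. The $r$ induced hyperplanes are in general position. By Hattori's theorem \cite{Ha}, their complement has the homotopy type of the $(n+1)$-skeleton of the $r$-torus. Its twisted homology therefore vanishes in degrees $j\leq n$. In these degrees it surjects onto that of $p^{-1}(\beta)$, by the Zariski--Lefschetz theorem. This proves \eqref{eq:arr}.

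Let $Y\subset H^0(B)$ be the closed set consisting of $0$ and of the sections without a simple zero. Put $e=\dim_\C V$ and $m=\dim_\C H^0(A)$. By \eqref{eq:arr} and Poincar\'e duality, the sheaf $R^lp_!\kappa_\tau$ vanishes outside $Y$ for $l\geq2m-n$. The base has real dimension $2(e-m)$, so the Leray spectral sequence gives
\[H^l_c(U\smallsetminus p^{-1}(Y);\kappa_\tau)=0\qquad\text{for }l\geq2e-n.\]

Let $b=\deg B$. A non-zero section in $Y$ has at most $b/2$ distinct zeros, so $\dim_\C Y\leq b/2+1$. Since $\dim_\C H^0(B)=b-g+1$, the real codimension of $Y$ is at least $b-2g\geq n+1$. So $p^{-1}(Y)$ has real dimension less than $2e-n$. We conclude that $H^l_c(U;\kappa_\tau)=0$ for $l\geq2e-n$, which is the second claim by Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
By Lemma \ref{lem:pi1}, the universal covers form a pair $(\tilde\Gamma,\tilde U)$ of simply connected spaces, with deck group $\Z$. By the Hurewicz theorem, it is enough to show that $H_j(\tilde\Gamma,\tilde U;\Z)=0$ for $j\leq n$.

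These groups are finitely generated modules over the Noetherian ring $\Z[T^{\pm1}]$. Indeed, the algebraic variety $U$ has the homotopy type of a finite complex, and $\tilde\Gamma$ has finitely generated homology by Lemma \ref{lem:gamma}(i).

Suppose that the first non-zero group occurs in a degree $j\leq n$. It remains non-zero after tensoring with some residue field $\kappa$ of $\Z[T^{\pm1}]$. As $j$ is minimal, this tensor product is $H_j(\Gamma,U;\kappa_\tau)$, where $\tau$ is the image of $T$ in $\kappa$. This contradicts Lemma \ref{lem:constant} if $\tau=1$, and Lemma \ref{lem:twisted} if $\tau\neq1$.
\end{proof}

\section{The map $\Dev$ is highly connected}\label{sec:main}

We now let the curve vary in the isomonodromic family. The projection of $\hat M$ to $\T\times\hh$ need not be a fibration, so we use a weaker lifting property. We then compute homotopy groups, and end with the spheres that rule out asphericity for small $k$.

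\subsection{Proof of the main theorem}

A \emph{Serre microfibration} is a map for which homotopies of discs can be lifted for a short time. The restriction of a fiber bundle to an open subset of its total space is an example. By \cite[Prop.~2.6]{GRW}, which refines a lemma of Weiss, a Serre microfibration whose fibers are all $(n-1)$-connected is an $n$-connected map.

\begin{thm}\label{thm:main}
Let $\rho$ be non-elementary and let $k\geq8g-1$ be admissible. Then
\[\Dev:\M_{k,\rho}\longrightarrow\Sec_{k+2-2g}\]
is $(\lceil k/2\rceil-4g+1)$-connected.
\end{thm}

\begin{proof}
Put $n=\lceil k/2\rceil-4g+1\geq1$, $\mathcal B=\T\times\hh$ and $\Gamma=\Gamma(W)$. By Lemma \ref{lem:degree}, for every $b\in\mathcal B$ the bundle $W_b$ is an extension of line bundles of degree at least
\[\lceil k/2\rceil-2g+2=2g+n+1.\]
In particular $H^1(W_b)=0$, so the spaces $H^0(W_b)$ form a vector bundle over $\mathcal B$, in which $\hat M$ is open. By Theorem \ref{thm:fiber}, the inclusion of each fiber $\hat M_b$ in $\Gamma$ is $n$-connected.

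Let $\mathcal E$ be the space of pairs $(b,\gamma)$, where $b\in\mathcal B$ and $\gamma$ is a path in $\Gamma$ with $\gamma(0)\in\hat M_b$. It deformation retracts onto the constant paths, which form a copy of $\hat M$. Consider the map
\[\mathcal E\longrightarrow\mathcal B\times\Gamma,\qquad(b,\gamma)\longmapsto(b,\gamma(1)).\]
If we allowed all paths in $C^0(S,W)$ that start in $H^0(W_b)$, we would obtain a bundle of affine spaces over $\mathcal B\times\Gamma$. The space $\mathcal E$ is open in this bundle, so our map is a Serre microfibration. Its fibers are the homotopy fibers of the inclusions $\hat M_b\to\Gamma$, so they are $(n-1)$-connected. The map is therefore $n$-connected. Since $\mathcal B$ is contractible, the map $\hat M\to\Gamma$, $(t,a,s)\mapsto s$, is $n$-connected too.

By Proposition \ref{prop:homeo}, $\hat M$ is a principal $\G_0$-bundle over $\M_{k,\rho}$. The map $\hat M\to\Gamma$ is a morphism from this bundle to the bundle \eqref{eq:principal}. It covers $\Dev$, and it is equivariant for the homotopy equivalence $\G_0\to\G$. Hence the two maps have the same homotopy fibers, and $\Dev$ is $n$-connected.
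\end{proof}

\begin{rmk}
The same proof applies to a single curve $X$ and the trivial $\PP^1$-bundle, with $W=L\oplus L$ and $\deg L=d\geq2g+2$. It shows that the inclusion of the holomorphic maps $X\to\PP^1$ of degree $d$ in the continuous ones is $(d-2g-1)$-connected. This is a homotopy version of Segal's homology theorem \cite{Seg}, whose range is larger by one.
\end{rmk}

\subsection{Homotopy groups}

\begin{cor}\label{cor:groups}
Let $\rho$ be non-elementary and let $k$ be admissible.
\begin{itemize}
\item[(i)] If $k\geq8g+1$, there is an exact sequence
\[1\longrightarrow\Z/(k+2-2g)\longrightarrow\pi_1(\M_{k,\rho})\longrightarrow\Z^{2g}\longrightarrow1.\]
\item[(ii)] If $\rho$ is liftable, $j\geq2$ and $k\geq8g+2j$, then
\[\pi_j(\M_{k,\rho})\simeq\pi_j(S^3)\oplus\pi_{j+1}(S^3)^{2g}\oplus\pi_{j+2}(S^3).\]
In particular $\pi_2\simeq\Z^{2g}\oplus\Z/2$ for $k\geq8g+4$, and $\pi_3\simeq\Z\oplus(\Z/2)^{2g+1}$ for $k\geq8g+6$.
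\end{itemize}
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, we may replace $\M_{k,\rho}$ by $\Sec_\delta$. In the homotopy sequence of \eqref{eq:principal}, the map $\pi_1(\G)\to\pi_1(\Gamma(W))$ is multiplication by $\delta\neq0$ on $\Z$, by Lemma \ref{lem:gamma}. This gives (i), and shows that $\pi_j(\Sec_\delta)\simeq\pi_j(\Gamma(W))$ for $j\geq2$. Then (ii) follows from Lemma \ref{lem:gamma}(iii).
\end{proof}

For liftable $\rho$, the space $\Sec_\delta$ is the space of maps $S\to S^2$ of degree $\delta/2$. The extension in (i) is then the one determined by Larmore and Thomas \cite{LT}.

\subsection{Spheres of double bubbles}

Let $\Rat_2$ be the space of rational functions of degree $2$ that vanish at infinity. By Segal's theorem in genus zero \cite{Seg}, its inclusion in the degree $2$ component of $\Omega^2S^2$ is $2$-connected. In particular,
\begin{equation}\label{eq:rat}
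\pi_2(\Rat_2)\longrightarrow\pi_2(\Omega^2S^2)=\pi_4(S^2)=\Z/2
\end{equation}
is surjective.

\begin{thm}\label{thm:sphere}
Let $\rho$ be non-elementary and liftable, and let $k\geq4$ be even. Then some component of $\M_{k,\rho}$ has non-trivial $\pi_2$. In particular, if $\rho$ is quasi-Fuchsian, then $\M_{k,\rho}$ is not a $K(\pi,1)$.
\end{thm}

\begin{proof}
Choose a structure in $\M_{k-4,\rho}$, with section $\sigma_0$. Choose a projective chart $z$ that identifies a closed disc $D\subset S$ without branch points with the unit disc. In a flat trivialization of $P$ over $D$, we then have $\sigma_0=z$. Let $(h_\lambda)_{\lambda\in S^2}$ be a family in $\Rat_2$ whose image under \eqref{eq:rat} is non-zero. Let $\chi$ be a smooth function on $D$, equal to $1$ near $\{|z|\leq1/2\}$ and to $0$ near $\partial D$. For small $\varepsilon>0$, define a section of $P$ by
\[\sigma_\lambda=z+\chi(z)\,h_\lambda(z/\varepsilon)\ \text{ on }D,\qquad\sigma_\lambda=\sigma_0\ \text{ outside }D.\]

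On $\{|z|\geq1/2\}$, the function $h_\lambda(z/\varepsilon)$ and its first derivatives are $O(\varepsilon)$, uniformly in $\lambda$. So $\sigma_\lambda$ is an orientation preserving local diffeomorphism on $\{1/2\leq|z|\leq1\}$. On $\{|z|\leq1/2\}$ it is a rational function of degree $3$, and all four of its critical points lie there. Hence $\sigma_\lambda$ is the developing map of a structure with holonomy $\rho$ and $k$ branch points.

These developing maps vary continuously in the $C^\infty$ topology. As in the proof of Proposition \ref{prop:homeo}, they define a continuous map $S^2\to\M_{k,\rho}$. Its composition with $\Dev$ differs from $\lambda\mapsto\sigma_\lambda$ by a continuous family in the contractible group $\operatorname{Diff}_0(S)$. So it suffices to show that $(\sigma_\lambda)$ is non-zero in $\pi_2(\Sec_\delta)$.

Let $\Sec^\circ$ be the space of sections of $P$ over $S^\circ=S\smallsetminus\operatorname{int}D$. The $\sigma_\lambda$ lie in a single fiber $\Phi$ of the restriction fibration $\Sec_\delta\to\Sec^\circ$. Subtracting $z$ identifies $\Phi$ with a component of $\Omega^2S^2$. It sends $(\sigma_\lambda)$ to a family homotopic to $(h_\lambda)$, as one sees by deforming $\chi$ and then $\varepsilon$ to $1$. So $(\sigma_\lambda)$ is non-zero in $\pi_2(\Phi)$.

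The analogue of \eqref{eq:principal} over $S^\circ$ shows that $\pi_3(\Gamma(W_{|S^\circ}))\simeq\pi_3(\Sec^\circ)$. Since $\delta$ is even, Lemma \ref{lem:gamma}(iii) implies that $\pi_3(\Sec_\delta)\to\pi_3(\Sec^\circ)$ is surjective. Therefore $\pi_2(\Phi)\to\pi_2(\Sec_\delta)$ is injective, which proves the first claim.

A quasi-Fuchsian representation is liftable, and $\M_{k,\rho}$ is then connected by \cite{CDF}. The second claim follows.
\end{proof}

\end{document}
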